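# Linear–quadratic GMM for network panels without a variance model, summable weights or a fixed horizon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuersteiner and Prucha proved that GMM estimators based on linear and quadratic moments are asymptotically mixed normal in panels with endogenously evolving networks. They assume a correctly specified separable model for the conditional variances, absolutely summable quadratic weights, and a fixed number of periods. We remove all three assumptions. The errors may be martingale differences whose variances react to the past of the whole network, and the number of periods may grow at any rate. Summability is replaced by a negligibility condition that is necessary already for Gaussian errors. One explicit covariance estimator is consistent throughout. We also obtain confidence sets that require no convergence of sample moments.

## 1. Known results and what is new

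Kuersteiner and Prucha (2018, 2020; KP below) study the model

$$
y_t=\sum_k\lambda_kW_{kt}y_t+Z_t\beta+\varepsilon_t,\qquad
\varepsilon_t=\sum_k\rho_k\underline W_{kt}\varepsilon_t+\mu f_t+u_t \tag{1}
$$

for $n$ units and $T$ periods. The regressors and networks may respond to past outcomes, to the unit effects $\mu$, and to common shocks generating a $\sigma$-field $\mathcal C$. KP remove $\mu$ by a forward transformation. They then use moments that are linear and quadratic in the transformed errors, with predetermined weights.

Their main results are Theorems 3 and 4 of the arXiv version, to which our comparisons refer. These state that the GMM estimator is asymptotically mixed normal and that Wald statistics are asymptotically chi-square. Besides high-level conditions on identification and on the convergence of sample moments, they assume the following.

* **(K1)** Given the past and all other current errors, $u_{it}$ has mean zero and a uniformly bounded $(2+\delta)$-th moment.
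* **(K2)** Its conditional variance is $s_t^2\varrho_i^2$. Both factors are strictly exogenous, correctly parametrized and estimated at rate $\sqrt n$.
* **(K3)** Before division by $\sqrt n$, the quadratic weights satisfy $\sum_j|a_{ijt}|\le K$ and $\sum_j\|a_{ijt}\|_{L^{2+\delta}}\le K$.
* **(K4)** $T$ is fixed.

Other work relaxes some of these conditions under independence assumptions.

* De Jong (1987) proved a central limit theorem for quadratic forms in independent variables under a spectral condition. Pesaran and Yang (2021) and Lee, Yang and Yu (2023) allow unbounded column sums in spatial models.
* Kelejian and Prucha (2010) and Li and Yang (2020) allow unknown heteroskedasticity of independent errors.
* Lee and Yu (2014) and Gupta, Qu and Zhang (2026) treat long panels with independent errors and exogenous networks.
* Kolesár, Min, Wang and Zhang (2026) and Mikusheva, Sølvsten and Jing (2026) give robust inference for quadratic forms with independent clusters and nonrandom matrices. They allow correlation within clusters, which neither KP nor this paper allows.

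These results do not cover quadratic weights that respond to past errors, or volatility that spreads through a connected network. To my knowledge, KP's theorem is the best available result for predetermined quadratic weights.

Theorems 1–3 below contain it and improve it in five ways.

1. **(K2) is removed.** No model for the conditional variances is used, and we give a consistent covariance estimator.
2. **(K3) is replaced by a sharp condition.** It admits hubs, growing degrees and exchangeable random networks. For Gaussian errors it is necessary and sufficient.
3. **(K4) is removed.** There is no restriction on $T$ relative to $n$.
4. **(K1) is weakened.** Martingale differences with conditionally uniformly integrable squares suffice. For evenly spread weights, an unconditional fourth-moment condition suffices instead.
5. **Inference is possible without convergence of sample moments**, through conservative confidence sets.

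The numbers of moments and parameters stay fixed, as in KP. Thus moments are pooled over periods when $T\to\infty$. For Wald inference we retain high-level identification and stability conditions. Section 6 verifies stability for a class of volatility-spillover models and shows that it cannot be omitted.

## 2. Setting and results

All objects may depend on $n$. Limits are taken as $n\to\infty$, and $T=T_n$ is arbitrary. We write $\|\cdot\|$ for the Euclidean or operator norm and $\|\cdot\|_F$ for the Frobenius norm.

### Errors and moments

As in KP, order the pairs $v=(i,t)$ first by period and then by unit. Identify them with $1,\dots,N$, where $N=nT$. Let $(\mathcal F_v)_{v=0}^N$ be a filtration and write $E_v=E[\,\cdot\mid\mathcal F_v]$. A quantity indexed by $v$ is *predictable* if it is $\mathcal F_{v-1}$-measurable.

The information at the start of period $t$ is $\mathcal B_t=\mathcal F_{(t-1)n}$. In (1), $\mathcal F_0$ contains the common shocks, unit effects, initial values and strictly exogenous variables.

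The errors $u_v$ are adapted and square integrable, with $E_{v-1}u_v=0$. Put

$$
\sigma_v^2=E_{v-1}u_v^2,\qquad \tau_v(M)=E_{v-1}\big[u_v^2\,1\{|u_v|>M\}\big].
$$

Let $\Pi=(\pi_{ts})$ be an $\mathcal F_0$-measurable $T_0\times T$ matrix with

$$
\pi_{ts}=0\ \text{ for }s<t,\qquad \|\Pi\|+\|(\Pi\Pi')^{-1}\|=O_p(1).
$$

The Helmert transformation and KP's generalization of it qualify. The transformed errors are $e_{it}=\sum_s\pi_{ts}u_{is}$, stacked in a vector $e$.

Fix $p$. The weights $h_{it},a_{ijt}\in\mathbb R^p$ are $\mathcal B_t$-measurable, with $a_{ijt}=a_{jit}$ and $a_{iit}=0$. Let $A_t^r$ be the $n\times n$ matrix of the $r$-th coordinates of the $a_{ijt}$. The moment vector is

$$
m=\sum_{t,i}h_{it}e_{it}+\sum_{t,i,j}a_{ijt}e_{it}e_{jt}.
$$

Normalizations such as $n^{-1/2}$ are included in the weights. Period-specific moments are obtained by padding with zeros.

For $v=(i,s)$ and $w=(j,s')$ define

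$$
c_v=\sum_t\pi_{ts}h_{it},\qquad C_{vw}=2\sum_t\pi_{ts}\pi_{ts'}a_{ijt},\qquad z_v=c_v+\sum_{w<v}C_{vw}u_w .
$$

Then $z_v$ is predictable and $m=\sum_vu_vz_v$. This is KP's martingale representation. Its conditional variance is

$$
\Omega=\sum_v\sigma_v^2z_vz_v'.
$$

It involves the untransformed errors, which cannot be recovered in a short panel. We estimate it from $e$ alone:

$$
q_{ij}=2\sum_ta_{ijt}e_{it}e_{jt},\qquad g_i=\sum_th_{it}e_{it}+\sum_jq_{ij},
$$

$$
\hat V(e)=\sum_ig_ig_i'-\sum_{i<j}q_{ij}q_{ij}'. \tag{2}
$$

Formula (2) has the form of the dyadic-robust estimator of Fafchamps and Gubert (2007) and Aronow, Samii and Assenova (2015). Its usual justification is that disjoint pairs are independent. Here they need not be.

### Assumptions

Let $\omega_i=\sum_t\big(\|h_{it}\|^2+\sum_j\|a_{ijt}\|^2\big)$ be the total weight on unit $i$.

**(W)** $\quad\sum_i\omega_i=O_p(1)$ and $\max_i\omega_i+\max_{t,r}\|A_t^r\|\to_p0$.

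Call a family $R_n(M)$ *negligible* if $\lim_{M\to\infty}\limsup_nP(|R_n(M)|>\eta)=0$ for every $\eta>0$. We need one of two tail conditions.

**(E1)** $\quad\max_v\tau_v(M)$ is negligible.

**(E2)** $\quad\lim_{M\to\infty}\limsup_nN^{-1}\sum_vE[u_v^41\{|u_v|>M\}]=0$, and

$$
N\max_{i,t}\sum_j\|a_{ijt}\|^2+N\sum_v\|c_v\|^4=O_p(1).
$$

Condition (E2) allows unbounded conditional variances, as in GARCH models. Some statements also use a stability condition.

**(S)** $\quad\Omega-V\to_p0$ for some $\mathcal F_0$-measurable positive definite $V$ with $V^{-1}=O_p(1)$.

The matrix $V$ may depend on $n$ and need not converge.

Write $X_n\Rightarrow\nu$ if the law of $X_n$ under $P(\cdot\mid F_n)$ converges to $\nu$ for all $F_n\in\mathcal F_0$ with $\inf_nP(F_n)>0$. When $\mathcal C\subset\mathcal F_0$ for all $n$, this gives $\mathcal C$-stable convergence to a limit independent of $\mathcal C$.

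### Results

**Theorem 1.** Assume (W) and either (E1) or (E2). Then $m$ and $\Omega$ are $O_p(1)$. Let $\hat e$ be any random vector with $\|\hat e-e\|=O_p(1)$, and put $\hat V=\hat V(\hat e)$.

**(a)** $\hat V-\Omega\to_p0$.

**(b)** Let $Q=O_p(1)$ be an $\mathcal F_0$-measurable $l\times p$ matrix with $Q\Omega Q'\to_pI_l$. Then $Qm\Rightarrow N(0,I_l)$. In particular, (S) implies $\hat V^{-1/2}m\Rightarrow N(0,I_p)$.

**(c)** Even without (S), for all fixed $\kappa>0$ and $\alpha\in(0,1)$,

$$
\limsup_nP\Big\{m'(\hat V+\kappa I)^{-1}m\ \ge\ \log\det(I+\hat V/\kappa)+2\log(1/\alpha)\Big\}\le\alpha .
$$

**(d)** Suppose that $\sigma_{it}^2=s_t^2\varrho_i^2$ with $\mathcal F_0$-measurable factors, that $\max_v\sigma_v=O_p(1)$, and that $\Pi\operatorname{diag}(s_t^2)\Pi'=I$. Then $\Omega-\tilde V\to_p0$, where

$$
\tilde V=\sum_{t,i}\varrho_i^2h_{it}h_{it}'+2\sum_{t,i,j}\varrho_i^2\varrho_j^2a_{ijt}a_{ijt}' .
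$$

The matrix $\tilde V$ is KP's variance formula. By (d), their convergence assumption on $\tilde V$ implies (S). Inverting the test in (c) gives a confidence set that needs neither identification nor a law of large numbers for the network.

For estimation, let $e(\theta,\gamma)$ be a differentiable residual function on $\Theta\times\Theta_\gamma$ with $e(\theta_0,\gamma_0)=e$. In (1), $\theta=(\lambda,\beta,\rho,f)$, and $\gamma$ contains the working variances used to build $\Pi$ and rescale the units. These may be misspecified or simply set to one. If $T\to\infty$, the factor $f$ must be known or finitely parametrized.

Let $m(\theta,\gamma)$ be the moment vector computed from these residuals. Given $\tilde\gamma$ and a symmetric matrix $\hat\Xi$, let $\hat\theta$ minimize $m(\theta,\tilde\gamma)'\hat\Xi\,m(\theta,\tilde\gamma)$ over $\Theta$. As usual, minimizers and mean values are taken to be measurable. The next condition is a version of KP's high-level assumptions.

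**(G)** There are numbers $r_n\to\infty$ and $\mathcal F_0$-measurable matrices $G$ and $\Xi\succ0$ such that $G$, $(G'G)^{-1}$, $\Xi$ and $\Xi^{-1}$ are $O_p(1)$, and:

1. $\hat\Xi-\Xi\to_p0$ and $r_n(\tilde\gamma-\gamma_0)=O_p(1)$. The reciprocal distance from $(\theta_0,\gamma_0)$ to the complement of $\Theta\times\Theta_\gamma$ is $O_p(1)$.
2. $\inf_{\|\theta-\theta_0\|\ge\eta}\|m(\theta,\tilde\gamma)\|\to_p\infty$ for every $\eta>0$.
3. Whenever $(\bar\theta,\bar\gamma)-(\theta_0,\gamma_0)\to_p0$, we have $r_n^{-1}\partial_\theta m(\bar\theta,\bar\gamma)-G\to_p0$ and $r_n^{-1}\partial_\gamma m(\bar\theta,\bar\gamma)\to_p0$.

**Theorem 2.** Assume (W), (S), (G), and either (E1) or (E2). Put $\Lambda=(G'\Xi G)^{-1}G'\Xi$ and $\Psi=\Lambda V\Lambda'$.

**(a)** $\hat\theta-\theta_0\to_p0$ and $\Psi^{-1/2}r_n(\hat\theta-\theta_0)\Rightarrow N(0,I)$.

**(b)** Let $\bar V-V\to_p0$. Define $\hat\Psi$ by replacing $(G,\Xi,V)$ with $(r_n^{-1}\partial_\theta m(\hat\theta,\tilde\gamma),\hat\Xi,\bar V)$. For every fixed matrix $R$ of full row rank $l$,

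$$
(R\hat\Psi R')^{-1/2}\,r_nR(\hat\theta-\theta_0)\Rightarrow N(0,I_l).
$$

Hence the Wald statistic is asymptotically $\chi_l^2$.

**(c)** One may take $\bar V=\hat V(e(\hat\theta,\tilde\gamma))$ if the Jacobian of $e(\theta,\gamma)$ has norm $O_p(r_n)$ uniformly near $(\theta_0,\gamma_0)$. In the setting of Theorem 1(d), one may take $\bar V=\tilde V$.

For fixed $T$ and $r_n=\sqrt n$, the condition in (c) only asks that the derivatives of the residuals have bounded sample second moments.

**Theorem 3 (sharpness).** Let $p=1$, let the $u_v$ be independent $N(0,1)$, and let $\Pi$ and the weights be nonrandom. Suppose $\Pi\Pi'=I$ and $\operatorname{Var}m=1$. For any sequence $T_n$, condition (W) holds if and only if both $m\to_dN(0,1)$ and $\hat V(e)\to_p1$.

### Networks admitted by (W)

*Hubs.* Suppose the predetermined matrices $W_t$ have zero diagonal, uniformly bounded absolute row sums, and absolute column sums that are uniformly $o(n)$. Then $\max_t\|W_t\|^2=o(n)$, so $A_t=(W_t+W_t')/\sqrt{nT_0}$ satisfies (W).

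*Growing degrees.* For predetermined undirected graphs with adjacency matrices $W_t$, take $h=0$ and $A_t=W_t/(\sqrt{2T_0}\|W_t\|_F)$. Then (W) holds if $\max_t\|W_t\|/\|W_t\|_F\to_p0$. For $k$-regular graphs this means $k=o(n)$, whereas (K3) forces $k$ to be bounded. In the setting of Theorem 1(d) with $\varrho_i=1$, these weights give $\tilde V=1$. Then (S) holds however the graphs evolve.

*Exchangeable networks.* If the off-diagonal weights are identically distributed, (K3) gives $n^{-1}\sum_{i,j}Ea_{ijt}^2\le K^2/(n-1)$ in KP's scaling. Their quadratic moments then vanish asymptotically. Condition (W) is invariant under relabelling the units and admits, for example, uniformly random matchings.

## 3. Martingale lemmas

The dimensions of vectors and matrices in this section may depend on $n$. The first lemma is a form of Lenglart's inequality.

**Lemma 1.** Let $Z_v\ge0$ be adapted, let $\xi_v$ be square-integrable martingale differences, and let $X_v$ be predictable matrices. For $a,x>0$,

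$$
P\Big(\sum_vZ_v>x\Big)\le\frac ax+P\Big(\sum_vE_{v-1}Z_v>a\Big),
$$

$$
P\Big(\Big\|\sum_v\xi_vX_v\Big\|_F^2>x\Big)\le\frac ax+P\Big(\sum_v\|X_v\|_F^2\,E_{v-1}\xi_v^2>a\Big).
$$

*Proof.* Multiply the $v$-th term by the predictable indicator that the sum on the right, taken up to and including $v$, is at most $a$. The modified variable on the left has expectation at most $a$. Apply Markov's inequality. ∎

The next lemma is the main tool. Its proof uses a quadratic potential, in the spirit of Lai and Wei (1982). Part (iii) is an elementary dimension-free relative of the matrix Freedman inequality (Tropp 2011).

**Lemma 2.** Let $\xi_v$ be martingale differences with $E_{v-1}\xi_v^2\le1$. Let $X_v$ be predictable matrices such that, for constants $R$ and $\epsilon$,

$$
\sum_v\|X_v\|_F^2\le R,\qquad\sum_vX_vX_v'\preceq\epsilon I\qquad\text{a.s.}
$$

Put $Y_k=\sum_{v\le k}\xi_vX_v$.

(i) $E\sum_v\|X_v'Y_{v-1}\|_F^2\le\epsilon R$.

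(ii) If the $X_v$ are column vectors, then $E\big(\|Y_N\|^2-\sum_v\xi_v^2\|X_v\|^2\big)^2\le4\epsilon R$.

(iii) If $|\xi_v|\le1$ and also $\sum_vX_v'X_v\preceq\epsilon I$, then $E\|Y_N\|^4\le22\epsilon R$.

*Proof.* (i) The matrix $H_v=\epsilon I-\sum_{w\le v}X_wX_w'$ is predictable, and $0\preceq H_v\preceq\epsilon I$. Let $\Phi_v=\operatorname{tr}(Y_v'H_vY_v)$. Then

$$
\begin{aligned}
E_{v-1}\Phi_v&=\operatorname{tr}(Y_{v-1}'H_vY_{v-1})+\operatorname{tr}(X_v'H_vX_v)\,E_{v-1}\xi_v^2\\
&\le\Phi_{v-1}-\|X_v'Y_{v-1}\|_F^2+\epsilon\|X_v\|_F^2 .
\end{aligned}
$$

Take expectations and sum, using $\Phi_0=0$ and $\Phi_N\ge0$.

(ii) The difference equals the martingale $2\sum_v\xi_vX_v'Y_{v-1}$. Apply (i).

(iii) Replace $X_v$ by the symmetric matrix $\begin{pmatrix}0&X_v\\X_v'&0\end{pmatrix}$. This preserves $\|Y_N\|$, gives $\sum_vX_v^2\preceq\epsilon I$, and replaces $R$ by $2R$. For symmetric $X$ and $Y$,

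$$
\begin{aligned}
\operatorname{tr}(Y+\xi X)^4={}&\operatorname{tr}Y^4+4\xi\operatorname{tr}(Y^3X)+\xi^2\big(4\|XY\|_F^2+2\operatorname{tr}(XYXY)\big)\\
&+4\xi^3\operatorname{tr}(X^3Y)+\xi^4\operatorname{tr}X^4 .
\end{aligned}
$$

Cauchy–Schwarz gives $|\operatorname{tr}(XYXY)|\le\|XY\|_F^2$ and $4|\operatorname{tr}(X^3Y)|\le2\|XY\|_F^2+2\operatorname{tr}X^4$. Also $\operatorname{tr}X_v^4\le\epsilon\|X_v\|_F^2$. Therefore

$$
E_{v-1}\operatorname{tr}Y_v^4\le\operatorname{tr}Y_{v-1}^4+8\|X_vY_{v-1}\|_F^2+3\epsilon\|X_v\|_F^2 .
$$

Summing and using (i) gives $E\|Y_N\|^4\le E\operatorname{tr}Y_N^4\le11\epsilon\cdot2R$. ∎

Call a nonnegative array $(\zeta_v)$ *tame* if $\sum_v\zeta_v=O_p(1)$ and $\sum_v\tau_v(M)\zeta_v$ is negligible. Tameness is preserved by finite sums, by passing to smaller arrays, and by multiplication by an $O_p(1)$ factor. Since

$$
\sigma_v^2\le M^2+\tau_v(M), \tag{3}
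$$

every tame array satisfies $\sum_v\sigma_v^2\zeta_v=O_p(1)$.

**Lemma 3.** (a) Let $x_v$ be predictable vectors with $(\|x_v\|^2)$ tame and $\|\sum_vx_vx_v'\|\to_p0$. Then

$$
\Big\|\sum_vu_vx_v\Big\|^2=\sum_v\sigma_v^2\|x_v\|^2+o_p(1).
$$

(b) Let $X_v$ be predictable matrices with $(\|X_v\|_F^2)$ tame and $\|\sum_vX_vX_v'\|+\|\sum_vX_v'X_v\|\to_p0$. Then $\|\sum_vu_vX_v\|\to_p0$.

*Proof.* We first localize Lemma 2. Suppose that $\sum_v\|X_v\|_F^2=O_p(1)$ and that the operator norms bounded there by $\epsilon$ tend to zero in probability. Given $R$ and $\epsilon$, replace $X_v$ by zero from the first index at which a partial sum violates one of the bounds.

The new sequence is predictable and satisfies the bounds. It differs from the old one with probability at most $P(\sum_v\|X_v\|_F^2>R)+o(1)$. Let $n\to\infty$, then $\epsilon\to0$, then $R\to\infty$. It follows that the variables estimated in Lemma 2(ii) and (iii) tend to zero in probability.

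(a) By (3),

$$
\Big\|\sum_v\sigma_v^2x_vx_v'\Big\|\le M^2\Big\|\sum_vx_vx_v'\Big\|+\sum_v\tau_v(M)\|x_v\|^2,
$$

so the left side is $o_p(1)$. Apply the localized Lemma 2(ii) with $X_v=\sigma_vx_v$ and $\xi_v=u_v/\sigma_v$, where $0/0=0$. This gives $\|\sum_vu_vx_v\|^2=\sum_vu_v^2\|x_v\|^2+o_p(1)$.

It remains to show that $\sum_v(u_v^2-\sigma_v^2)\|x_v\|^2\to_p0$. Split $u_v^2$ at $|u_v|=M$. The upper part and its compensator are negligible, by tameness and Lemma 1. The centered lower part is a martingale with conditional variance at most $M^4\max_v\|x_v\|^2\sum_v\|x_v\|^2$. This is $o_p(1)$, because $\max_v\|x_v\|^2\le\|\sum_vx_vx_v'\|$. Apply Lemma 1 again.

(b) Let

$$
u_v^\flat=u_v1\{|u_v|\le M\}-E_{v-1}\big[u_v1\{|u_v|\le M\}\big].
$$

The localized Lemma 2(iii), applied to $u_v^\flat/(2M)$, gives $\|\sum_vu_v^\flat X_v\|\to_p0$ for each $M$. Since $E_{v-1}(u_v-u_v^\flat)^2\le\tau_v(M)$, Lemma 1 shows that $\|\sum_v(u_v-u_v^\flat)X_v\|_F$ is negligible. ∎

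We also use two published results.

**Burkholder's inequality** (Burkholder 1988). Martingale differences $d_v$ with values in a Hilbert space satisfy $E\|\sum_vd_v\|^4\le81\,E(\sum_v\|d_v\|^2)^2$.

**Martingale central limit theorem** (Pollard 1984, Theorem VIII.1). Let $d_v$ be a square-integrable real martingale difference array. Suppose $\sum_vE_{v-1}d_v^2\to_p1$ and $\sum_vE_{v-1}[d_v^21\{|d_v|>\eta\}]\to_p0$ for all $\eta>0$. Then $\sum_vd_v\to_dN(0,1)$.

## 4. Proof of Theorem 1

The assumptions are preserved under fixed linear combinations of the $p$ coordinates. By polarization it suffices to prove (a) and (d) for $p=1$. We assume $p=1$ in Steps 1–6.

### Step 1. Matrix form

Let $\pi_t$ be the $t$-th row of $\Pi$, written as a column, and let $h_t=(h_{it})_i$. Then

$$
c=\sum_t\pi_t\otimes h_t,\qquad C=2\sum_t\pi_t\pi_t'\otimes A_t=2(\Pi\otimes I)'\operatorname{diag}_t(A_t)(\Pi\otimes I).
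$$

Let $i(v)$ be the unit of the index $v$, and let $P_i$ be the coordinate projection onto the indices of unit $i$. Let $\mathbf j_v\in\mathbb R^n$ be the $i(v)$-th coordinate vector, and let $J$ be the $N\times n$ matrix with rows $\mathbf j_v'$.

The matrix $C$ is symmetric, and $C_{vw}=0$ when $i(v)=i(w)$. Its *entire column* $C_w$ is predictable, because for $w=(j,s)$ it involves only $A_t$ with $t\le s$. Let $L$ be the strictly lower triangular part of $C$. Its columns $L_w$ are predictable too, and $z=c+Lu$.

The map $\Pi\otimes I$ acts separately on each unit. Hence $\|P_ic\|^2+\|P_iC\|_F^2\le(\|\Pi\|^2+4\|\Pi\|^4)\omega_i$. Also $\|C\|\le2\|\Pi\|^2\max_t\|A_t\|$. So (W) gives

$$
\|c\|+\|C\|_F=O_p(1),\qquad\|C\|+\max_i\big(\|P_ic\|+\|P_iC\|_F\big)\to_p0. \tag{4}
$$

For $w\le v$ we have $(LL')_{vw}=\sum_{k<w}C_{vk}C_{wk}=(CL')_{vw}$. Since $LL'$ is symmetric,

$$
\|L\|^4\le\|LL'\|_F^2\le2\|CL'\|_F^2\le\|C\|^2\|C\|_F^2\to_p0. \tag{5}
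$$

Finally, let $B=L\operatorname{diag}(u)J$. Its $v$-th row is $b_v'$, where

$$
b_v=\sum_{w<v}C_{vw}u_w\mathbf j_w .
$$

The vector $b_v$ is predictable and orthogonal to $\mathbf j_v$.

### Step 2. The arrays $\|C_v\|^2$, $z_v^2$ and $\|b_v\|^2$ are tame

Under (E1), every nonnegative array with an $O_p(1)$ sum is tame. This applies to $\|C_v\|^2$ by (4). Next, $Lu=\sum_wu_wL_w$ and $B=\sum_wu_wL_w\mathbf j_w'$. Lemma 1 gives $\|Lu\|+\|B\|_F=O_p(1)$, which covers the other two arrays.

Now assume (E2). By Cauchy–Schwarz,

$$
\sum_v\tau_v(M)\zeta_v\le\Big(N^{-1}\sum_v\tau_v(M)^2\Big)^{1/2}\Big(N\sum_v\zeta_v^2\Big)^{1/2}.
$$

Jensen's inequality gives $E\tau_v(M)^2\le E[u_v^41\{|u_v|>M\}]$. Also $\sum_v\zeta_v\le(N\sum_v\zeta_v^2)^{1/2}$. So it suffices to show $N\sum_v\zeta_v^2=O_p(1)$ for each array.

We have $\max_v\|C_v\|^2\le4\|\Pi\|^4\max_{i,t}\sum_ja_{ijt}^2=O_p(1/N)$. This settles the first array.

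For the others, replace $L_w$ by zero from the first $w$ at which $(L_1,\dots,L_w)$ has a row or column of squared norm above $R/N$. This preserves predictability, and for large $R$ it changes $L$ with arbitrarily small probability. For the modified matrix, Burkholder's inequality and Cauchy–Schwarz give

$$
E\|b_v\|^4\le81\,E\Big(\sum_wL_{vw}^2u_w^2\Big)^2\le\frac{81R}N\,E\sum_wL_{vw}^2u_w^4 .
$$

Summing over $v$,

$$
N\sum_vE\|b_v\|^4\le81R^2N^{-1}\sum_wEu_w^4=O(1).
$$

The same bound holds with $(Lu)_v$ in place of $b_v$. Together with $N\sum_vc_v^4=O_p(1)$, this proves the claim.

In particular $\Omega=O_p(1)$, and then $m=O_p(1)$ by Lemma 1.

### Step 3. Two operator norms

We claim that for $U=L$ and for $U=C$,

$$
\|U\operatorname{diag}(u)J\|\to_p0,\qquad\|\operatorname{diag}(c+Uu)J\|\to_p0. \tag{6}
$$

First, $U\operatorname{diag}(u)J=\sum_wu_wX_w$ with $X_w=U_w\mathbf j_w'$. Here

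$$
\sum_wX_wX_w'=UU',\qquad\sum_wX_w'X_w=\operatorname{diag}_i\big(\|UP_i\|_F^2\big).
$$

Second, $\operatorname{diag}(Uu)J=\sum_wu_wX_w$ with $X_w=\operatorname{diag}(U_w)J$, whose $i$-th column is $P_iU_w$. Here

$$
\sum_wX_wX_w'=\sum_iP_iUU'P_i,\qquad\sum_wX_w'X_w=\operatorname{diag}_i\big(\|P_iU\|_F^2\big).
$$

Each of these four sums has norm at most $\|U\|^2+\max_i\|P_iC\|_F^2$, which is $o_p(1)$ by (4) and (5). In both cases $X_w$ is predictable and $\|X_w\|_F\le\|C_w\|$. So Lemma 3(b) applies. Since $\|\operatorname{diag}(c)J\|=\max_i\|P_ic\|\to_p0$, (6) follows.

### Step 4. Consistency at the true errors

Regard $g=(g_i)_i$ and $q=(q_{ij})_{i<j}$ as long vectors. The idea is that both are martingales, and their conditional variances differ by exactly $\Omega$.

By definition,

$$
q_{ij}=u'P_iCP_ju,\qquad g=J'\operatorname{diag}(u)(c+Cu). \tag{7}
$$

Assign each product $u_vu_w$ to its later index. This gives

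$$
q_{ij}=\sum_{i(v)=i}u_vB_{vj}+\sum_{i(v)=j}u_vB_{vi},\qquad g=\sum_vu_v(z_v\mathbf j_v+b_v).
$$

Thus $g=\sum_vu_vx_v^g$ and $q=\sum_vu_vx_v^q$, with predictable coefficients. Here $x_v^g=z_v\mathbf j_v+b_v$. The vector $x_v^q$ has entry $B_{vj}$ at the pair $\{i(v),j\}$ and is zero elsewhere. Since $b_v\perp\mathbf j_v$,

$$
\|x_v^g\|^2=z_v^2+\|b_v\|^2,\qquad\|x_v^q\|^2=\|b_v\|^2. \tag{8}
$$

Both arrays are tame. By (6),

$$
\Big\|\sum_vx_v^gx_v^{g\prime}\Big\|=\|\operatorname{diag}(z)J+B\|^2\to_p0 .
$$

Given a vector $y$ indexed by pairs, define $y^{(i)}\in\mathbb R^n$ by $y^{(i)}_j=y_{\{i,j\}}$ and $y^{(i)}_i=0$. Then

$$
\sum_v(y'x_v^q)^2=\sum_i\|P_iBy^{(i)}\|^2\le\|B\|^2\sum_i\|y^{(i)}\|^2=2\|B\|^2\|y\|^2 .
$$

Hence $\|\sum_vx_v^qx_v^{q\prime}\|\to_p0$ as well.

Apply Lemma 3(a) to $g$ and to $q$. It gives $\|g\|+\|q\|=O_p(1)$ and, by (8),

$$
\hat V(e)=\|g\|^2-\|q\|^2=\sum_v\sigma_v^2z_v^2+o_p(1)=\Omega+o_p(1).
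$$

### Step 5. Estimated residuals

Put $d=(\Pi'(\Pi\Pi')^{-1}\otimes I)(\hat e-e)$. Then $\|d\|=O_p(1)$ and $\hat e=(\Pi\otimes I)(u+d)$. The vectors $\hat g$ and $\hat q$ computed from $\hat e$ are therefore given by (7) with $u+d$ in place of $u$.

Using $\|\operatorname{diag}(d)J\|\le\|d\|$, (4) and (6),

$$
\|\hat g-g\|\le\big(\|\operatorname{diag}(c+Cu)J\|+\|C\operatorname{diag}(u)J\|\big)\|d\|+\|C\|\|d\|^2=o_p(1).
$$

Next,

$$
\hat q_{ij}-q_{ij}=u'P_iCP_jd+u'P_jCP_id+d'P_iCP_jd .
$$

For every $x\in\mathbb R^N$,

$$
\sum_{i,j}(x'P_iCP_jd)^2=\sum_j\|J'\operatorname{diag}(x)CP_jd\|^2\le\|C\operatorname{diag}(x)J\|^2\|d\|^2 .
$$

Taking $x=u$ and $x=d$ gives $\|\hat q-q\|=o_p(1)$. Since $\|g\|+\|q\|=O_p(1)$, we obtain $\hat V(\hat e)-\hat V(e)\to_p0$. This proves (a).

### Step 6. Separable variances

Let $\Sigma_s=\operatorname{diag}(s_t^2)$, $\Sigma_\varrho=\operatorname{diag}(\varrho_i^2)$ and $D=\operatorname{diag}(\sigma_v)$. Then $D^2=\Sigma_s\otimes\Sigma_\varrho$ and

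$$
\Omega=\|Dc\|^2+\|DLu\|^2+2c'D^2Lu .
$$

Lemma 3(a) with $x_w=DL_w$ gives

$$
\|DLu\|^2=\|DLD\|_F^2+o_p(1)=\tfrac12\|DCD\|_F^2+o_p(1).
$$

Since $\pi_t'\Sigma_s\pi_k=1\{t=k\}$,

$$
\|Dc\|^2+\tfrac12\|DCD\|_F^2=\sum_th_t'\Sigma_\varrho h_t+2\sum_t\operatorname{tr}(A_t\Sigma_\varrho A_t\Sigma_\varrho)=\tilde V .
$$

It remains to treat $c'D^2Lu=\sum_wu_w\,c'D^2L_w$. Let $w=(j,s)$ and $t>s$. The vector $\pi_t\otimes h_t$ is supported on indices after $w$, where $L_w$ and $C_w$ agree. So

$$
(\pi_t\otimes h_t)'D^2L_w=2\sum_{k\le s}\pi_{ks}\,(\pi_t'\Sigma_s\pi_k)\,h_t'\Sigma_\varrho A_k\mathbf j_w=0 .
$$

Thus $c'D^2L_w$ involves only $h_t$ with $t\le s$, and it is predictable. Moreover,

$$
\sum_w\sigma_w^2(c'D^2L_w)^2\le\|D\|^6\|L\|^2\|c\|^2\to_p0 .
$$

Lemma 1 gives $c'D^2Lu\to_p0$. This proves (d).

### Step 7. The central limit theorem

Return to general $p$. Steps 2 and 3, applied to each coordinate, show that $(\|z_v\|^2)$ is tame and that $\max_v\|z_v\|\to_p0$. Put

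$$
\mathcal L(\eta)=\sum_vE_{v-1}\big[\|u_vz_v\|^21\{\|u_vz_v\|>\eta\}\big].
$$

On the event $\max_v\|z_v\|\le\eta/M$, we have $\mathcal L(\eta)\le\sum_v\tau_v(M)\|z_v\|^2$. Hence $\mathcal L(\eta)\to_p0$ for every $\eta>0$.

Fix a unit vector $x\in\mathbb R^l$. The increments $u_v\,x'Qz_v$ have total conditional variance tending to one in probability. They satisfy the conditional Lindeberg condition because $Q=O_p(1)$. Stop just before their cumulative conditional variance exceeds 2. This makes them square integrable and changes their sum with probability tending to zero.

Conditioning on $F_n\in\mathcal F_0$ leaves these conditional expectations unchanged. It also preserves convergence in probability when $\inf_nP(F_n)>0$. The martingale central limit theorem and the Cramér–Wold device give $Qm\Rightarrow N(0,I_l)$.

Under (S), take $Q=V^{-1/2}$. Since $V$ and $V^{-1}$ are $O_p(1)$, part (a) gives $\hat V^{-1/2}-V^{-1/2}\to_p0$. This proves (b).

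### Step 8. Inference without stability

We use the method of mixtures (de la Peña, Klass and Lai 2004; Abbasi-Yadkori, Pál and Szepesvári 2011).

Choose $\eta_n\to0$ so slowly that $\mathcal L(\eta_n)\to_p0$. Let $d_v$ be $u_vz_v1\{\|u_vz_v\|\le\eta_n\}$ minus its conditional mean, and let $m^*=\sum_vd_v$. Lemma 1 gives $m^*-m\to_p0$.

For $\|x\|\le\eta_n^{-1/2}$ we have $|x'd_v|\le2\sqrt{\eta_n}$ and $E_{v-1}(x'd_v)^2\le\sigma_v^2(x'z_v)^2$. Put $k_n=\exp(2\sqrt{\eta_n})$. The inequality $\exp(y)\le1+y+\frac12y^2\exp|y|$ gives

$$
E_{v-1}\exp(x'd_v)\le\exp\big(\tfrac12k_n\sigma_v^2(x'z_v)^2\big).
$$

Iterating yields $E\exp(x'm^*-\frac12k_nx'\Omega x)\le1$. With $\nu=N(0,\kappa^{-1}I)$, it follows that

$$
Y_n=\int_{\|x\|\le\eta_n^{-1/2}}\exp\big(x'm^*-\tfrac12k_nx'\Omega x\big)\,\nu(dx)
$$

satisfies $EY_n\le1$.

The integral over the complementary region is $o_p(1)$, because $m^*=O_p(1)$ and $\Omega\succeq0$. The integral over all of $\mathbb R^p$ is $\phi(m^*,k_n\Omega)$, where

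$$
\phi(y,H)=\det(I+H/\kappa)^{-1/2}\exp\big(\tfrac12y'(H+\kappa I)^{-1}y\big).
$$

This function is continuous on $\{H\succ-\kappa I\}$. Tightness of $(m,\Omega)$ and part (a) give $\phi(m,\hat V)=Y_n+o_p(1)$. By Markov's inequality, $\limsup_nP\{\phi(m,\hat V)\ge1/\alpha\}\le\alpha$. This is (c). ∎

## 5. The GMM estimator

**Proof of Theorem 2.** The mean value theorem, (G1) and (G3) give $m(\theta_0,\tilde\gamma)=m+o_p(1)=O_p(1)$. Since $\hat\theta$ minimizes the criterion and $\Xi,\Xi^{-1}=O_p(1)$, we also have $m(\hat\theta,\tilde\gamma)=O_p(1)$. By (G2), $\hat\theta-\theta_0\to_p0$.

With probability tending to one, $\hat\theta$ is an interior point. The first-order condition and a row-by-row mean value expansion give

$$
(G+o_p(1))'\hat\Xi\,m(\hat\theta,\tilde\gamma)=0,\qquad
m(\hat\theta,\tilde\gamma)=m+(G+o_p(1))\,r_n(\hat\theta-\theta_0)+o_p(1).
$$

Hence

$$
r_n(\hat\theta-\theta_0)=-\Lambda m+o_p(1).
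$$

Because $\Lambda G=I$, we have $\|\Lambda'x\|\ge\|x\|/\|G\|$. So $\Psi$ and $\Psi^{-1}$ are both $O_p(1)$. Apply Theorem 1(b) with $Q=-(R\Psi R')^{-1/2}R\Lambda$. The choice $R=I$ proves (a). Since $\hat\Psi-\Psi\to_p0$, general $R$ gives (b).

The Jacobian condition in (c) implies $\|e(\hat\theta,\tilde\gamma)-e\|=O_p(1)$. So (c) follows from Theorem 1(a) and (d). ∎

**KP's Theorems 3 and 4 as a special case.** For $v=(i,t)$, let $\mathcal F_{v-1}$ be generated by KP's period-$t$ information set, by $\mathcal C$, and by the $u_{jt}$ with $j<i$. Let $\mathcal F_N=\mathcal F_{N-1}\vee\sigma(u_N)$. Replace $u_{it}$ by $u_{it}/\varrho_i$, and divide their weights by $\sqrt n$.

* By the tower property, the errors are martingale differences with $\sigma_{it}^2=s_t^2$ and $\tau_v(M)\le KM^{-\delta}$. So (E1) holds.
* The $s_t^2$ are bounded above and away from zero, and $\Pi\Sigma_s\Pi'=I$. This gives our conditions on $\Pi$.
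* Condition (K3) gives $\|A_t^r\|\le K/\sqrt n$ and $\|A_t^r\|_F\le K$. Their instruments have bounded $(2+\delta)$-th moments, so $\sum_i\|h_{it}\|^2=O_p(1)$ and $\max_i\|h_{it}\|\to_p0$. As $T$ is fixed, (W) holds.
* They assume that $\tilde V$ converges to a $\mathcal C$-measurable positive definite matrix. Theorem 1(d) then gives (S).
* Their assumptions on the parameter space, $\tilde\gamma$ and the weighting matrix give (G1) with $r_n=\sqrt n$. Identifiable uniqueness and uniform convergence of the moments give (G2). Their derivative assumptions give (G3), with a $\mathcal C$-measurable $G$ of full rank.

Here $\Psi$ is $\mathcal C$-measurable and does not depend on $n$. Theorem 2(a) therefore gives $\sqrt n(\hat\theta-\theta_0)\to_d\Psi^{1/2}\xi$, $\mathcal C$-stably, with $\xi$ standard normal and independent of $\mathcal C$. Theorem 2(b) with $\bar V=\tilde V$ gives their Wald theorem.

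## 6. Sharpness and the stability condition

### Proof of Theorem 3

Sufficiency follows from Theorem 1(a), (b) and (d), since $\tilde V=\operatorname{Var}m=1$.

For necessity, note that the $e_{it}$ are independent $N(0,1)$. By Gaussian hypercontractivity, every polynomial $X$ of degree at most two in them satisfies $\|X\|_{L^8}\le7\|X\|_{L^2}$. Hence $m\to_dN(0,1)$ implies $Em^4\to3$. Diagonalizing each $A_t$ gives the fourth cumulant

$$
Em^4-3=48\sum_t\big(\operatorname{tr}A_t^4+\|A_th_t\|^2\big).
$$

Thus $\max_t\|A_t\|\to0$.

Hypercontractivity also gives

$$
\|\hat V(e)\|_{L^4}\le49\Big(\sum_iEg_i^2+\sum_{i<j}Eq_{ij}^2\Big)\le147 .
$$

So $\hat V(e)\to_p1$ implies $\operatorname{Var}\hat V(e)\to0$.

Fix $i$ and condition on $e_{-i}$, the transformed errors of all other units. For $j\ne i$, the variable $g_j-q_{ij}$ is a function of $e_{-i}$. Expanding (2),

$$
\hat V(e)=g_i^2+2\sum_{j\ne i}q_{ij}(g_j-q_{ij})+\text{a function of }e_{-i}.
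$$

The first term is even in $(e_{it})_t$ and the second is odd, so they are conditionally uncorrelated. Also $g_i$ is conditionally a centered Gaussian variable. Therefore

$$
\operatorname{Var}\hat V(e)\ge E\operatorname{Var}(g_i^2\mid e_{-i})=2E\big(E[g_i^2\mid e_{-i}]\big)^2\ge2(Eg_i^2)^2\ge2\omega_i^2 .
$$

The last step uses $Eg_i^2=\sum_t(h_{it}^2+4\sum_ja_{ijt}^2)$. Hence $\max_i\omega_i\to0$. Finally, $\sum_i\omega_i\le\operatorname{Var}m=1$. ∎

### Stability under volatility spillovers

Theorem 1(d) reduces (S) to a condition on the weights when variances are separable. The next result verifies (S) when volatility spreads through the network.

**Proposition 4.** Let $\Pi$ and the weights be nonrandom, and assume (W). Let $\xi_v$ be independent variables that generate the filtration, with mean zero, variance one and $|\xi_v|\le K$. Let $u_v=\sigma_v\xi_v$, where $\sigma_v\in[0,K]$ is a function of $\xi_1,\dots,\xi_{v-1}$. Suppose that changing $\xi_w$ alone changes $\sigma_v$ by at most $\Gamma_{vw}$, for a nonrandom matrix with $\|\Gamma\|\le K$.

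Then $\Omega-\operatorname{Var}m\to_p0$. Hence (S) holds whenever $(\operatorname{Var}m)^{-1}$ is bounded.

*Proof.* It suffices to take $p=1$. Since $E\Omega=\operatorname{Var}m$, we show that $\operatorname{Var}\Omega\to0$.

A superscript $w$ means that $\xi_w$ has been replaced by an independent copy. The Efron–Stein inequality (Steele 1986) states that $\operatorname{Var}\Omega\le\frac12\sum_wE(\Omega^w-\Omega)^2$.

Put $d^w=u^w-u$ and $\bar\Gamma=2K\Gamma+2K^2I$. Both $|d_v^w|$ and $|(\sigma_v^w)^2-\sigma_v^2|$ are at most $\bar\Gamma_{vw}$. Let $D=\operatorname{diag}(\sigma_v)$ and $y=L'D^2z$. Since $z^w=z+Ld^w$,

$$
\Omega^w-\Omega=\sum_v\big((\sigma_v^w)^2-\sigma_v^2\big)(z_v^w)^2+2y'd^w+\|DLd^w\|^2 .
$$

Hence

$$
|\Omega^w-\Omega|\le2\sum_v\bar\Gamma_{vw}(z_v^2+|y_v|)+3K^2\|Ld^w\|^2 .
$$

So, for a constant $K'$ depending only on $K$,

$$
\operatorname{Var}\Omega\le K'\Big(\sum_vEz_v^4+E\|y\|^2+\sum_wE\|Ld^w\|^4\Big).
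$$

By Burkholder's inequality, the first term is $O\big(\sum_v(c_v^2+\|C_v\|^2)^2\big)$, which tends to zero by (4). The second is at most $K^4\|L\|^2E\|z\|^2$, which tends to zero by (5).

For the third term, $\|Ld^w\|\le\|L\|\|\bar\Gamma\|$. Moreover, $(d_v^w)_v$ is a martingale difference sequence when the copy is revealed together with $\xi_w$. Thus $E\|Ld^w\|^2\le\sum_v\|L_v\|^2\bar\Gamma_{vw}^2$. The third term is therefore at most $\|\bar\Gamma\|^4\|L\|^2\|L\|_F^2$, which tends to zero. ∎

### Simpler variance estimators can fail

Place the units on a cycle and take $T=2$. Let the $\xi_{it}$ be independent random signs and fix $b\in(0,1]$. Set

$$
u_{i1}=\xi_{i1},\qquad u_{i2}=(1+b\,\xi_{i-1,1}\xi_{i+1,1})^{1/2}\xi_{i2},\qquad e_i=(u_{i1}-u_{i2})/\sqrt2 .
$$

Every error has unconditional variance one. Consider the Moran-type moment $m=n^{-1/2}\sum_ie_ie_{i+1}$.

Given the first period, the $e_i$ are independent, with means $\xi_{i1}/\sqrt2$ and second moments $1+\frac b2\xi_{i-1,1}\xi_{i+1,1}$. For $n\ge5$ this gives

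$$
Ee_i^2e_{i+1}^2=1,\qquad Ee_{i-1}e_i^2e_{i+1}=b/4,
$$

and disjoint edges are uncorrelated. So $\operatorname{Var}m=1+b/2$. Proposition 4 and Theorem 1 give $m\to_dN(0,1+b/2)$ and $\hat V\to_p1+b/2$.

KP's formula equals 1 here. The White-type estimator $\sum_{i<j}q_{ij}^2$ and the ordered outer-product estimator $\sum_i(\sum_{j<i}q_{ij})^2$ also converge to 1, by the law of large numbers for bounded, finitely dependent variables. For $b=1$, a nominal 5% two-sided test based on any of these three has limiting size about 11%. The test based on (2) has limiting size 5%.

### Stability cannot be omitted for a normal limit

Take $T=3$, independent $N(0,1)$ errors, the Helmert transformation and no quadratic weights. Let $Z_t=n^{-1/2}\sum_iu_{it}$ and $\chi=1\{Z_1<0\}$. Use the predetermined instruments $h_{i1}=n^{-1/2}$ and $h_{i2}=n^{-1/2}\chi$. Then (W) and (E1) hold, and

$$
m=\sqrt{2/3}\,\big(Z_1-\tfrac12(Z_2+Z_3)\big)+\chi\,(Z_2-Z_3)/\sqrt2 .
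$$

Theorem 1(a) and (d) give $\hat V=1+\chi+o_p(1)$. The law of $m/\sqrt{1+\chi}$ does not depend on $n$, and its mean is

$$
\sqrt{2/3}\,(1-2^{-1/2})\,E\max(Z_1,0)>0 .
$$

So the studentized moment is not asymptotically standard normal. Theorem 1(c) still applies.
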